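# Elementary subalgebras of maximal dimension in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pevtsova and Stark computed the variety of elementary subalgebras of maximal dimension in the Lie algebra of a simple algebraic group, assuming that the characteristic is separably good. We treat every isogeny type and every prime. Their formula holds for all odd primes, and we determine exactly when it holds for $p=2$. Where it fails we compute the variety, which can be singular or homogeneous under a larger group.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Let $G$ be a simple algebraic group of any isogeny type, with root system $\Phi$ and Lie algebra $\mathfrak g$. A subalgebra is *elementary* if it is abelian and the $p$-map vanishes on it. The elementary subalgebras of dimension $d$ form a closed reduced subvariety $\mathbb E(d,\mathfrak g)$ of the Grassmannian [CFP]. Let $r$ be the largest $d$ for which it is nonempty, and put $\mathbb E(\mathfrak g)=\mathbb E(r,\mathfrak g)$.

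An *abelian ideal* is a set $R\subset\Phi^+$ that is closed under adding positive roots and in which no two elements sum to a root. Let $\mathcal M$ be the set of abelian ideals of largest size. Write $\mathfrak a_R$ for the span of the root vectors $e_\alpha$, $\alpha\in R$, and $P_R$ for its stabilizer.

### Known results

Building on Malcev [M] and on [CFP], Pevtsova and Stark [PS, Theorem 4.11] proved
$$\mathbb E(\mathfrak g)=\coprod_{R\in\mathcal M}G\cdot\mathfrak a_R\;\cong\;\coprod_{R\in\mathcal M}G/P_R \tag{1}$$
when $G$ is not of type $A_2$ or $G_2$ and $p$ is *separably good*. This means that $p$ is good and $G_{sc}\to G$ is separable. For such $p$ they also describe the orbits in types $A_2$ and $G_2$. Outside this range they settle $\mathrm{PGL}_2$ for $p=2$, and show that there is a single orbit for $G_2$ with $p=3$.

Their method first conjugates a subalgebra into the nilradical $\mathfrak u$ of a Borel subalgebra. At torsion primes this is not always possible [LMT]. They leave open whether it can fail in maximal dimension for $\mathfrak{pgl}_n$ with $n\ge5$ [PS, Example 4.6].

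Later, Pan [Pa] treated dimension $r-1$ under standard hypotheses on $p$. Over arbitrary fields, Kirillova and Suleimanova found the largest dimension of commutative subalgebras and the commutative ideals of $\mathfrak u$ of that dimension [KS, Sul]; see also [K] for $\mathfrak u$ in type $E_6$. So the values of $r$ below are largely known. What is new is the classification of all the subalgebras in $\mathfrak g$ and the identification of the variety.

### New results

**Theorem A.** *Let $G$ be simple, not of type $A_2$ or $G_2$. Then (1) holds for every odd $p$. For $p=2$, it holds if and only if $G$ is $\mathrm{SL}_2$, $\mathrm{SL}_4$, or of type $A_n$ $(n\ge4)$, $C_n$ $(n\ge3)$, $E_6$, $E_7$ or $E_8$.*

In particular, for $n\ge5$ and every $p$, each elementary subalgebra of maximal dimension in $\mathfrak{pgl}_n$ lies in a Borel subalgebra. This answers the question above.

We use Bourbaki's numbering, and $P_i$ is the maximal parabolic subgroup attached to $\alpha_i$. Let $Q^m$ be the smooth quadric of dimension $m$. Put $\mathrm{LG}_n=\mathrm{Sp}_{2n}/P_n$ and $\mathrm{OG}_n=\mathrm{SO}_{2n+1}/P_n$.

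**Theorem B.** *The pairs $(G,p)$ for which $p$ is not separably good and Theorem A does not give (1) are as follows.*

| $G$ | $p$ | $r$ | $\mathbb E(\mathfrak g)$ |
|---|---|---|---|
| $\mathrm{SO}_3=\mathrm{PGL}_2$, $\mathrm{SO}_5$ | 2 | 2, 4 | a point |
| $\mathrm{SO}_7$ | 2 | 6 | the projective cone over $\mathrm{LG}_3$ in its Plücker embedding |
| $\mathrm{SO}_{2n+1}$, $n\ge4$ | 2 | $\binom{n+1}2$ | $\mathrm{LG}_n$ |
| $\mathrm{Spin}_5=\mathrm{Sp}_4$ | 2 | 3 | $\mathbb P^3\sqcup Q^3$ |
| $\mathrm{Spin}_{2n+1}$, $n\ge3$ | 2 | $\binom{n+1}2$ | $\mathrm{OG}_n$ |
| $\mathrm{SO}_6$, $\mathrm{PGL}_4$, $G_2$ | 2 | 4 | $\mathbb P^5$ |
| $\mathrm{PSO}_8$ | 2 | 6 | $F_4/P_1$ |
| $\mathrm{SO}_8$, $\mathrm{Spin}_8$ | 2 | 6 | $(*)$ a linear section of $F_4/P_1$ of pure dimension 14, respectively 13 |
| $\mathrm{SO}_{2n}$, $\mathrm{PSO}_{2n}$, $n\ge5$ | 2 | $\binom n2$ | $\mathrm{LG}_n$ |
| $\mathrm{Spin}_{2n}$ and half-spin groups, $n\ge5$ | 2 | $\binom n2$ | the singular variety $\mathrm{OG}_n/\mu_2$ of §5.2 |
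| $F_4$ | 2 | 11 | $(*)$ a disjoint union of four $Q^6$-bundles, two over $G/P_1$ and two over $G/P_4$ |
| $\mathrm{PGL}_3$ | 3 | 2 | $G_2/P_2$ |
| $G_2$ | 3 | 4 | a $\mathbb P^1$-bundle over $G_2/P_2$ |

*In the two rows marked $(*)$, the identification is by a bijective morphism of projective varieties. In the other rows it is an isomorphism.*

The proofs work directly in $\mathfrak g$, by bounding tangent spaces at Borel-fixed points. This device is familiar from Hilbert schemes, and tangent spaces are used for a related problem on complex matrices in [Z]. The arguments also replace the Magma computations of [PS] in types $E_6$, $E_8$ and $F_4$.

## 2. Fixed points and tangent spaces

Fix $T\subset B\subset G$ and put $\mathfrak t=\operatorname{Lie}T$. Let $\mathfrak n_i$ be the Lie algebra of the unipotent radical of $P_i$. Put $h_\alpha=[e_\alpha,e_{-\alpha}]$. It is nonzero unless $p=2$, $G=\mathrm{SO}_{2n+1}$ and $\alpha$ is short.

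Let $\mathfrak g'$ be the restricted ideal spanned by all $e_\alpha$ and $h_\alpha$. The $p$-map is bijective on $\mathfrak t$ and on $\mathfrak g/\mathfrak g'$. So every elementary subalgebra lies in $\mathfrak g'$ and meets $\mathfrak t$ trivially. For $p=2$ we have $(x+y)^{[2]}=x^{[2]}+y^{[2]}+[x,y]$, so a subspace is elementary as soon as the $2$-map vanishes on it.

We use the following part of the known list of $\mathcal M$ ([M], [Sut], [PS, Tables 2 and 3]).

- In type $A_n$, the $\mathfrak a_R$ are the $\mathfrak n_a$ with $a=\lfloor\frac{n+1}2\rfloor$ or $\lceil\frac{n+1}2\rceil$.
- In type $C_n$ $(n\ge 3)$, there is only $\mathfrak n_n$.
- In type $D_n$, they are $\mathfrak n_{n-1}$ and $\mathfrak n_n$, and also $\mathfrak n_1$ if $n=4$.
- In type $E_6$ they are $\mathfrak n_1$ and $\mathfrak n_6$. In type $E_7$ there is only $\mathfrak n_7$.
- In types $E_8$ and $F_4$, $R$ is unique, of size 36 and 9 respectively.

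**Lemma 1.** *A central isogeny $G\to G_1$ induces an injective morphism $\mathbb E(d,\mathfrak g)\to\mathbb E(d,\mathfrak g_1)$. If this morphism has a section, it is an isomorphism.*

*Proof.* The kernel of $\mathfrak g\to\mathfrak g_1$ is central and lies in $\mathfrak t$. If $z$ is in the kernel and $x^{[p]}=(x+z)^{[p]}=0$, then $z^{[p]}=0$, so $z=0$. This gives the injective morphism. A section of an injective morphism of reduced varieties is a two-sided inverse. ∎

By Borel's fixed point theorem, every irreducible component of $\mathbb E(d,\mathfrak g)$ contains a $B$-fixed point. We call these simply *fixed points*.

A fixed point is $T$-stable, so it equals $\mathfrak a_R$ for some $R\subset\Phi$. If $\alpha>0$ and $-\alpha\in R$, then $h_\alpha\in\mathfrak a_R\cap\mathfrak t=0$. So $R\subset\Phi^+$, except possibly for short roots of $\mathrm{SO}_{2n+1}$ with $p=2$.

Call $(G,p)$ *nondegenerate* if $[e_\alpha,e_\beta]\ne0$ whenever $\alpha+\beta\in\Phi\cup\{0\}$. This holds in simply laced types of rank at least 2, and for $F_4$ with $p$ odd. In that case the fixed points of $\mathbb E(\mathfrak g)$ are exactly the $\mathfrak a_R$ with $R\in\mathcal M$.

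For $\mathfrak a\in\mathbb E(\mathfrak g)$, let $Z=Z(\mathfrak a)$ be the space of linear maps $\phi:\mathfrak a\to\mathfrak g'/\mathfrak a$ satisfying
$$[\phi x,y]=[\phi y,x],\qquad\text{and also }\ [\phi x,x]=0\ \text{ if }p=2. \tag{2}$$
Differentiating $[x,y]=0$ and $x^{[2]}=0$ shows that $Z$ contains the tangent space of $\mathbb E(\mathfrak g)$ at $\mathfrak a$.

**Lemma 2.** *Suppose that $\mathfrak a$ lies on an irreducible closed $Y\subset\mathbb E(\mathfrak g)$ with $\dim Y\ge\dim Z(\mathfrak a)$. Then $Y$ is the only component through $\mathfrak a$. If every fixed point lies on such a $Y$, these subvarieties cover $\mathbb E(\mathfrak g)$.*

*Proof.* The variety is smooth of dimension $\dim Y$ at $\mathfrak a$, and every component contains a fixed point. ∎

**Lemma 3** (compare [PS, Theorem 4.9]). *Let $\mathfrak a_R$ be a fixed point. Suppose that $(G,p)$ is nondegenerate, or that all $h_\alpha\neq0$ and $\mathfrak a_R=\mathfrak n_i$. Then $G/P_R\to G\cdot\mathfrak a_R$ is an isomorphism.*

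*Proof.* We must show that the normalizer of $\mathfrak a_R$ in $\mathfrak g$ is $\operatorname{Lie}P_R$. It is $T$-stable, so consider a root vector $e_\mu$ in it. As $h_\mu\ne0$, we have $-\mu\notin R$. This settles the second case. In the first case $R$ is also closed under adding $\mu$, so the root subgroup $U_\mu$ stabilizes $\mathfrak a_R$. ∎

These lemmas give the following criterion. The section needed in Lemma 1 is $gP_R\mapsto g\mathfrak a_R$.

**Criterion.** *Suppose that, for the adjoint group, the fixed points are the $\mathfrak a_R$ with $R\in\mathcal M$, Lemma 3 applies, and $\dim Z(\mathfrak a_R)\le\dim G/P_R$. Then (1) holds for every group of that type.*

We bound $Z=Z(\mathfrak a_R)$ one weight space $Z_\mu$ at a time. For $\phi\in Z_\mu$, its *support* is
$$S=\{\alpha\in R\setminus\{-\mu\}:\phi(e_\alpha)\ne0\}\ \subset\ R_\mu:=\{\alpha\in R:\alpha+\mu\in\Phi\setminus R\}.$$
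Equation (2) gives a propagation rule:
$$\alpha\in S,\quad \beta\in R\setminus\{-\mu\},\quad [e_{\alpha+\mu},e_\beta]\ne0\quad\Longrightarrow\quad\beta\in S. \tag{P}$$

**Lemma 4.** *Let $G$ be adjoint and let $R\setminus\{-\mu\}$ span the root lattice. If some root lies in every nonempty support, then $\dim Z_\mu\le1$.*

*Proof.* It suffices to show that $S=\emptyset$ implies $\phi=0$. If $S=\emptyset$, the only possibly nonzero value is $h=\phi(e_{-\mu})\in\mathfrak t$. By (2), $\beta(h)=0$ for all $\beta\in R\setminus\{-\mu\}$. Hence $h=0$. ∎

## 3. Simply laced types

**Proposition 5.** *Let $G$ be adjoint and $R\in\mathcal M$. In types $A_n$ $(n\ge4)$, $E_6$, $E_7$ and $E_8$, we have $\dim Z\le\dim G/P_R$ for every $p$, so (1) holds. Moreover:*

- *$\dim Z\le5$ for $A_2$ with $p=3$, and for $A_3$;*
- *$\dim Z\le15$ for $D_4$ with $p=2$;*
- *$\dim Z\le\binom{n+1}2$ for $D_n$ with $n\ge5$.*

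*Proof.* For $A_2$ with $p=3$ we have $\dim\mathfrak g'=7$ and $\dim[\mathfrak g',\mathfrak a_R]=5$. So (2) imposes five independent conditions on a space of dimension 10. We exclude this case from now on.

Normalize $(\alpha,\alpha)=2$, so that $[e_\alpha,e_\beta]\ne0$ exactly when $(\alpha,\beta)<0$. Here $P_R=P_i$ is maximal, and we grade by the coefficient of $\alpha_i$. Only weights of negative degree occur in $Z$. The number of roots of negative degree is $\dim G/P_R$. For $\gamma\in\Phi\setminus R$ put
$$N(\gamma)=\{\beta\in R:(\beta,\gamma)=-1\}.$$

The lists below show that $|N(\gamma)|\ge2$ and that $R$ spans the root lattice. It still spans after deleting any $\delta\in R$. Indeed, outside type $E_8$, the set $N(-\delta)$ contains orthogonal roots $\beta,\beta'$, and then $\beta+\beta'-\delta\in R\setminus\{\delta\}$. A relation for $E_8$ is given below. So Lemma 4 applies to all weights.

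*Root weights.* Join two elements of $R$ by an edge if they are orthogonal. If $\mu$ is a root and $\alpha,\beta\in R_\mu$ are joined, then $(\alpha+\mu,\beta)=-1$. By (P), $\dim Z_\mu\le1$ whenever the graph on $R_\mu$ is connected. Outside type $E_8$ we have $\mu=-\delta$ with $\delta\in R$, and $R_\mu=N(-\delta)$.

*Other weights.* Suppose $\mu$ is not a root, $\alpha\in S$ and $\gamma=\alpha+\mu$. Then $(\alpha,\gamma)\le0$, and $N(\gamma)\subset S$ by (P). Every $\beta\in S$ has $(\beta,\mu)=-(\mu,\mu)/2$. For $\beta\in N(\gamma)$ this says $(\beta,\alpha)=1-(\alpha,\gamma)$. Since $|N(\gamma)|\ge2$, we conclude:
$$\alpha\perp\gamma,\quad\text{and no element of }N(\gamma)\text{ is orthogonal to }\alpha. \tag{3}$$
Call $(\alpha,\gamma)$ *exceptional* if (3) holds. We now list the graphs and the exceptional pairs, up to the Weyl group of the Levi factor.

**Type $A_n$, $n\ge3$.** Identify $R$ with the cells of an $a\times b$ board, where $a,b\ge2$. Two cells are orthogonal when they share neither a row nor a column.

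If $\deg\gamma=0$, then $N(\gamma)$ is a full row or column. Any cell outside it is orthogonal to one of its cells.

The set $N(-\delta)$ consists of the other cells in the row and column of $\delta$, and its graph is complete bipartite. A cell $\alpha\perp\delta$ is orthogonal to one of these cells unless $a=b=2$. In that case there is one extra weight $-\alpha-\delta$, and a nonempty support is all of $R$. This gives the bound $4+1$ for $A_3$.

**Type $D_n$, $n\ge5$.** Take $R=\{\epsilon_i+\epsilon_j\}$. The graph on $N(-\epsilon_1-\epsilon_2)$ is $K_{n-2,n-2}$ minus a perfect matching, which is connected.

For $\gamma=\pm\epsilon_1-\epsilon_2$, the set $N(\gamma)$ contains all $\epsilon_2+\epsilon_j$ with $j\ge3$. Each $\epsilon_c+\epsilon_d$ with $c,d\ge3$ is orthogonal to one of these. So the only exceptional pair is $(\epsilon_1+\epsilon_2,\epsilon_1-\epsilon_2)$. It has $\mu=-2\epsilon_2$ and $S=R_\mu$. Thus $\dim Z\le\binom n2+n$.

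**Type $D_4$, $p=2$.** Take $R=\{\epsilon_1\pm\epsilon_j\}$. The exceptional pairs have the nine weights $-2\epsilon_1$ and $-\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4$. For each, (P) forces a nonempty support to equal $R_\mu$.

For $\mu=-\delta$ we argue directly. By (2), $\phi$ is determined by $h=\phi(e_\delta)$. Let $\delta'\in R$ be orthogonal to $\delta$. Then $\phi(e_{\delta'})=0$, so $\delta'(h)=0$. This is a nontrivial condition on the 2-dimensional space $\mathfrak t\cap\mathfrak g'$. Hence $\dim Z\le 6+9$.

**Type $E_6$.** Identify $R$ with the vectors in $\{\pm\}^5$ having an even number of minus signs. Two are orthogonal when they differ in four places.

For $\deg\gamma=0$ we may take $N(\gamma)=\{(+,+,*,*,*)\}$ and $\alpha=(+,-,s)$. Then $\alpha\perp(+,+,-s)$.

For $\delta=(+,+,+,+,+)$, the set $N(-\delta)$ consists of the vectors with two minus signs. Its graph is the Petersen graph. We may take $\alpha=(-,-,-,-,+)$, which is orthogonal to $(+,+,+,-,-)$. So there are no exceptional pairs.

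**Type $E_7$.** Identify $R$ with the 27 lines $a_i,b_i,c_{ij}$ on a cubic surface. Two roots are orthogonal when the lines meet.

For $\deg\gamma=0$ we may take $N(\gamma)=\{a_1,\dots,a_6\}$. Then $\alpha$ is some $c_{ij}$, which meets $a_i$.

The set $N(-\delta)$ consists of the 16 lines skew to $\delta$. Its graph is the Clebsch graph, which is connected. A line meeting $\delta$ meets eight of these 16. So there are no exceptional pairs.

**Type $E_8$.** Take $\epsilon_1,\dots,\epsilon_8$ with $(\epsilon_i,\epsilon_i)=\frac89$ and $(\epsilon_i,\epsilon_j)=-\frac19$ for $i\neq j$, and let $\sigma=\sum\epsilon_i$. In the $\alpha_2$-grading, the roots of degrees $0,1,2,3$ are
$$\epsilon_i-\epsilon_j,\qquad \tau_{ijl}=\epsilon_i+\epsilon_j+\epsilon_l,\qquad \beta_{ij}=\sigma-\epsilon_i-\epsilon_j,\qquad \delta_i=\sigma+\epsilon_i.$$
Here $R=\{\beta_{ij},\delta_i\}$, and the promised relation is $\delta_i+\beta_{il}=\delta_j+\beta_{jl}$. The orthogonal pairs in $R$ are $\beta_{ij}\perp\delta_i$, and $\beta_{ij}\perp\beta_{lm}$ for disjoint index pairs.

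The last column below lists the $\alpha\in R$ orthogonal to $\gamma$, up to symmetry. Each is followed in brackets by an element of $N(\gamma)$ orthogonal to it.

| $\gamma$ | $N(\gamma)$ | $\alpha$ |
|---|---|---|
| $\tau_{123}$ | $\beta_{12},\beta_{13},\beta_{23}$ | $\beta_{14}\,[\beta_{23}]$, $\delta_4$ [none] |
| $\epsilon_1-\epsilon_2$ | $\delta_2$, $\beta_{1j}$ $(j\ge3)$ | $\beta_{12}\,[\delta_2]$, $\beta_{34}\,[\beta_{15}]$, $\delta_3\,[\beta_{13}]$ |
| $-\tau_{123}$ | $\delta_1,\delta_2,\delta_3$, $\beta_{ij}$ $(i,j\ge4)$ | $\beta_{14}\,[\delta_1]$, $\delta_4\,[\beta_{45}]$ |
| $-\beta_{12}$ | $\beta_{1j},\beta_{2j},\delta_j$ $(j\ge3)$ | $\beta_{34}\,[\delta_3]$, $\delta_1\,[\beta_{13}]$ |
| $-\delta_1$ | $\beta_{ij},\delta_j$ $(i,j\ge2)$ | $\beta_{12}\,[\delta_2]$ |

The only exceptional pair is $(\delta_4,\tau_{123})$. If it came from a support $S$, then (P) would give $\beta_{12}\in S$. But $\beta_{12}$ belongs to no exceptional pair. So only root weights occur.

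For $\mu=-\tau_{123}$, the set $R_\mu=\{\beta_{ij}:i,j\ge4\}$ carries the Petersen graph. For $\mu=-\beta_{12}$ and $\mu=-\delta_1$ we have $R_\mu=N(\mu)$. In both cases the roots $\beta_{ij}$ form a connected graph, and each $\delta_j$ is joined to one of them. ∎

## 4. Two further cases of formula (1)

### 4.1. Type $F_4$, $p$ odd

Use the standard coordinates and grade by $\deg\alpha=2(\alpha,\epsilon_1)$. With $j=2,3,4$, the roots of $\mathfrak g_2$ are $\epsilon_1$ and $\epsilon_1\pm\epsilon_j$. Those of $\mathfrak g_1$ are $\frac12(1,\pm1,\pm1,\pm1)$.

Let $u,u'$ be the root vectors for $\frac12(1,1,1,1)$ and $\frac12(1,1,1,-1)$, and let $A$ be their span. Then $\mathfrak a_R=A\oplus\mathfrak g_2$. The Levi factor of $P_R$ has simple roots $\alpha_1,\alpha_3$, so $\dim G/P_R=22$. Let $\phi\in Z$ have degree $-d$, where $0\le d\le4$.

*Case $d=0$.* The space $\operatorname{Hom}(A,\mathfrak g_1/A)$ has dimension 12. The equation $[\phi u,u']=[\phi u',u]$ imposes $\dim[\mathfrak g_1,A]=5$ conditions. This leaves dimension 7.

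*Case $d=1$.* By (2), $[\phi u,\mathfrak g_2]\subset[\mathfrak g_1,u]$, and the latter space has roots $\epsilon_1$ and $\epsilon_1+\epsilon_j$. This confines $\phi u$ to a 7-dimensional space. It is spanned by one line in $\mathfrak t$ and the root vectors for $\epsilon_i$ and $\epsilon_i+\epsilon_j$ with $i,j\ge2$.

If $\phi u=0$, then $\phi(\mathfrak g_2)$ centralizes $u$. Hence $[\phi u',\mathfrak g_2]$ lies in $[C_{\mathfrak g_1}(u),u']$, whose roots are $\epsilon_1+\epsilon_2$ and $\epsilon_1+\epsilon_3$. This forces $\phi u'\in ke_{\epsilon_2+\epsilon_3}$. If also $\phi u'=0$, then $\phi=0$, because $C_{\mathfrak g_1}(A)=A$. So this case contributes at most 8.

For $d\ge2$, the map $\phi$ is determined by its restriction to $\mathfrak g_2$, since no nonzero element of negative degree centralizes $\mathfrak g_2$.

*Case $d=2$.* The algebra $\mathfrak g_0$ acts faithfully on $\mathfrak g_2$ as $\mathfrak{so}_7\oplus k\cdot\mathrm{id}$. Suppose the scalar part of $\phi|_{\mathfrak g_2}$ vanishes. Then the form $([\phi x,y],z)$ is symmetric in $x,y$ and skew in $y,z$, hence zero. So this case contributes at most 7.

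*Case $d=3$.* Let $\phi$ have weight $\mu$, and let $\alpha\in S$ have degree 2. Write $\alpha+\mu=-\frac12(1,s_2,s_3,s_4)$. By (P), $S$ contains $\epsilon_1$ and the three roots $\epsilon_1+s_j\epsilon_j$. Adding $\mu$ to these must give roots. This forces $\mu+\epsilon_1=\alpha+\mu$, so $\alpha=\epsilon_1$. But $\alpha$ was arbitrary, and we found four choices for it. Hence $\phi=0$.

*Case $d=4$.* Here $\phi(A)=0$, so $\phi(\mathfrak g_2)$ lies in $C_{\mathfrak g_{-2}}(A)$. This space has the two roots $-\epsilon_1+\epsilon_2$ and $-\epsilon_1+\epsilon_3$. So a support has at most two elements. By (P), a nonempty support has at least six. Hence $\phi=0$.

Altogether $\dim Z\le22$, and the Criterion gives (1).

### 4.2. Type $C_n$, $n\ge3$, $p=2$

Let $G$ be adjoint. Then $[e_\alpha,e_\beta]\ne0$ exactly when $(\alpha,\beta)<0$.

Let $\mathfrak a_R$ be a fixed point, so that $|R|\ge\dim\mathfrak n_n=\binom{n+1}2$. The short roots of $R$ form an abelian ideal of $D_n$. There are at most $\binom n2$ of them, unless $n=3$ and they are the four roots $\epsilon_1\pm\epsilon_j$. That exception allows only one long root, so it has $|R|\le5$ and does not occur. Therefore $R$ contains every $2\epsilon_j$, hence no $\epsilon_i-\epsilon_j$. Thus $\mathfrak a_R=\mathfrak n_n$.

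Lemma 4 applies, because $2\epsilon_i+(\epsilon_j+\epsilon_l)=(\epsilon_i+\epsilon_j)+(\epsilon_i+\epsilon_l)$. Let $S$ be a nonempty support of weight $\mu$. A root outside $R$ has a negative coordinate, say the $b$-th. So (P) gives $2\epsilon_b\in S$ for some $b$, unless $\mu=-2\epsilon_b$.

- If $\mu=-2\epsilon_b$, then $R_\mu=\{\epsilon_a+\epsilon_b:a\ne b\}$, and (P) gives $S=R_\mu$.
- If $\mu=-\epsilon_c-\epsilon_d$ with $c\ne d$, then $S$ contains $2\epsilon_c$ or $2\epsilon_d$. By (P) it contains both.
- Suppose $\mu$ is not a root, and put $\gamma=\mu+2\epsilon_b$. If $\gamma_b>0$, then $\mu$ is a root. If $\gamma_b<0$, the second equation in (2) fails. So $\gamma_b=0$. Choose $c$ with $\gamma_c<0$. Then $2\epsilon_c\in S$, which forces $\mu=-2\epsilon_b-2\epsilon_c$. For $j\ne b,c$, (P) gives $\epsilon_c+\epsilon_j\in S$. But $\mu+\epsilon_c+\epsilon_j$ is not a root, a contradiction.

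Hence $\dim Z\le|R|=\dim G/P_n$, and the Criterion gives (1).

## 5. Larger symmetry groups

Let $H$ be adjoint of type $C_n$ $(n\geq3)$ or $F_4$ with $p=2$, or of type $G_2$ with $p=3$. Put $\mathfrak h=\operatorname{Lie}H$. We use the following standard facts (see [St, §10] and [CGP, §7.1]).

- In $\mathfrak h$, we have $[e_\alpha,e_\beta]\ne0$ exactly when $(\alpha,\beta)<0$.
- The short root subgroups generate a simple subgroup $G$ whose roots are the short roots. It is adjoint, since the short roots span the root lattice. The subalgebra $\mathfrak s=\mathfrak g'$ is an $H$-stable restricted ideal of $\mathfrak h$.
- For $F_4$ and $G_2$, the special isogeny $H\to H$ induces an isomorphism $\mathfrak h/\mathfrak s\cong\mathfrak s$ of restricted Lie algebras. Both are irreducible self-dual $H$-modules.

In particular $H$ acts on $\mathbb E(\mathfrak g)=\mathbb E(\mathfrak s)$.

**Proposition 6.** *We have $\mathbb E(\mathfrak g)\cong H/P$ in the following cases.*

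| $G$ | $p$ | $H$ | $P$ | $\dim H/P$ |
|---|---|---|---|---|
| $\mathrm{PGL}_3$ | 3 | $G_2$ | $P_2$ | 5 |
| $\mathrm{PGL}_4$ | 2 | $C_3$ | $P_1$ | 5 |
| $\mathrm{PSO}_8$ | 2 | $F_4$ | $P_1$ | 15 |
| $\mathrm{PSO}_{2n}$, $n\ge5$ | 2 | $C_n$ | $P_n$ | $\binom{n+1}2$ |

*Proof.* In the grading defined by $P$ we have $\mathfrak s=\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\mathfrak s_1$. The space $\mathfrak a=\mathfrak s_1$ has dimension $2,4,6,\binom n2$ respectively. So it is a fixed point of $\mathbb E(\mathfrak g)$, and its stabilizer in $H$ is $P$. The fixed points are permuted transitively by the automorphism group of the root system of $G$, which is the Weyl group of $H$. So they all lie in $H\cdot\mathfrak a$. Proposition 5 and Lemma 2 give $\mathbb E(\mathfrak g)=H\cdot\mathfrak a$.

It remains to prove separability. The sum of the roots of $\mathfrak a$ is a positive multiple of the fundamental weight of $P$. So for each root $\mu$ of negative degree, some root $\alpha$ of $\mathfrak a$ has $(\mu,\alpha)<0$. Then $[e_\mu,e_\alpha]$ is nonzero of degree at most 0. Hence the normalizer of $\mathfrak a$ in $\mathfrak h$ is $\operatorname{Lie}P$. ∎

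For the rest of this section and in §6, let $p=2$. Let $(V,q)$ be a nondegenerate quadratic space of dimension $2n$, with alternating polar form $\langle\,,\rangle$. "Lagrangian" refers to this alternating form. We identify $\mathfrak{so}_{2n}$ with $\Lambda^2V$, where $(u\wedge v)(w)=\langle v,w\rangle u+\langle u,w\rangle v$.

### 5.1. The groups $\mathrm{SO}_6$ and $\mathrm{SO}_{2n}$, $n\ge5$

For a Lagrangian $W$, the space $\Lambda^2W$ is elementary. So is $v\wedge v^\perp$ for $0\ne v\in V$. The map $W\mapsto\Lambda^2W$ for $n\ge5$, and the map $kv\mapsto v\wedge v^\perp$ for $n=3$, are $\mathrm{Sp}(V)$-equivariant. By Proposition 6 they are sections of $\mathbb E(\mathfrak{so}_{2n})\to\mathbb E(\mathfrak{pso}_{2n})$. Lemma 1 gives $\mathrm{LG}_n$ and $\mathbb P^5$ respectively.

### 5.2. Spin and half-spin groups, $n\ge5$

Realize $\mathfrak{spin}_{2n}$ in the Clifford algebra [KMRT, §23]. It contains $1$ and the products $uv$ with $\langle u,v\rangle=0$. Its $2$-map is squaring. The map to $\mathfrak{so}_{2n}$ sends $uv$ to $u\wedge v$ and has kernel $k\cdot1$.

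The totally singular $n$-spaces in $V\oplus k$ form the variety
$$\mathrm{OG}_n=\{(W,\ell):W\in\mathrm{LG}_n,\ \ell\in W^*,\ \ell^2=q|_W\}.$$
The group scheme $\mu_2$ acts on it by scaling $\ell$. Put
$$\Psi(W,\ell)=\operatorname{span}\{uv+\ell(u)\ell(v):u,v\in W\}.$$
Elements of $W$ commute in the Clifford algebra, so $(uv+c)^2=q(u)q(v)+c^2$. Hence $\Psi(W,\ell)$ is an elementary lift of $\Lambda^2W$.

Choose a hyperbolic basis $v_i,v_i'$ of $(V,q)$. Consider the chart of $\mathrm{LG}_n$ on which $W$ has a basis $w_i=v_i+\sum_js_{ij}v_j'$ with $s$ symmetric. Such charts cover $\mathrm{LG}_n$, because their union is open, is $\mathrm{SO}(V)$-stable, and contains all $T$-fixed points. On this chart $q(w_i)=s_{ii}$.

By Lemma 1 and §5.1, the points of $\mathbb E(\mathfrak{spin}_{2n})$ over this chart are the spans of the elements $w_iw_j+c_{ij}$ $(i<j)$ with
$$c_{ij}^2=s_{ii}s_{jj}.$$
In these coordinates $\Psi$ is the surjection given by $s_{ii}=\ell_i^2$ and $c_{ij}=\ell_i\ell_j$. So the reduced coordinate ring is
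$$k[\,s_{ij}\ (i<j),\ \ell_i\ell_j\ (i\le j)\,]=k[\,s_{ij}\ (i<j),\ \ell_i\,]^{\mu_2}.$$
Thus $\mathbb E(\mathfrak{spin}_{2n})\cong\mathrm{OG}_n/\mu_2$. Each chart is an affine space times the cone over the quadratic Veronese embedding of $\mathbb P^{n-1}$, so the variety is singular.

Now let $G$ be a half-spin group. Then $\mathrm{Spin}_{2n}=\mathrm{SO}_{2n}\times_{\mathrm{PSO}_{2n}}G$, and the same holds for the Lie algebras. For $\mathcal E\in\mathbb E(\mathfrak g)$, let $\mathcal E_1\subset\mathfrak{so}_{2n}$ be the lift, given by §5.1, of its image in $\mathfrak{pso}_{2n}$. Then $\mathcal E\mapsto\mathcal E_1\times_{\mathfrak{pso}_{2n}}\mathcal E$ is a section of $\mathbb E(\mathfrak{spin}_{2n})\to\mathbb E(\mathfrak g)$. By Lemma 1 this map is an isomorphism.

### 5.3. Non-adjoint groups of type $D_4$

Let $X$ be the character lattice of $G$, with $[X:\mathbb Z\Phi]=2^c$. Thus $c=1$ for $\mathrm{SO}_8$ and its triality images, and $c=2$ for $\mathrm{Spin}_8$. By Lemma 1, $\mathbb E(\mathfrak g)$ injects into $\mathbb E(\mathfrak s)=H/P_1$, where $H=F_4$. We determine the image.

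The surjection $\mathfrak g'\to\mathfrak s$ has central toral kernel. So $\mathcal E\in\mathbb E(\mathfrak s)$ lifts exactly when its preimage is abelian. In that case the lift is the kernel of the $2$-map on the preimage.

For $x,y\in\mathcal E$ with root coordinates $x_\alpha,y_\alpha$, the bracket of their lifts is $\sum x_\alpha y_{-\alpha}h_\alpha$. Its value on $\chi\in X$ is
$$\sum_\alpha\langle\chi,\alpha^\vee\rangle\, x_\alpha y_{-\alpha}=\kappa([t_\chi,x],y).$$
Here $\kappa$ is the nondegenerate $H$-invariant form on $\mathfrak s$ with $\kappa(e_\alpha,e_{-\alpha})=1$. The toral element $t_\chi\in\mathfrak h$ is defined by $\alpha(t_\chi)=\langle\chi,\alpha^\vee\rangle$ for $\alpha\in\Phi$. The images of the $t_\chi$ in $\mathfrak h/\mathfrak s$ span a copy of $(X/\mathbb Z\Phi)\otimes k$, which has dimension $c$.

Let $\theta$ be the highest root of $H$, and let $f(D)$ be the coefficient of $e_{-\theta}$ in $D\in\mathfrak h$. We have $\mathfrak h_{-2}=ke_{-\theta}$ and $[e_{-\theta},\mathfrak s_1]=\mathfrak s_{-1}$. Hence $\kappa([D,\mathfrak a],\mathfrak a)=0$ exactly when $f(D)=0$. So $g\mathfrak a$ lifts exactly when
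$$f(g^{-1}t_\chi)=0\quad\text{for all }\chi\in X.$$

Since $\theta=\omega_1$, each function $g\mapsto f(g^{-1}D)$ is a section of the ample generator $\mathcal O(1)$ of $\operatorname{Pic}(H/P_1)$. This section is zero exactly when $D\in\mathfrak s$, by irreducibility of $\mathfrak h/\mathfrak s$. So the image is cut out by $c$ independent sections of $\mathcal O(1)$. Their divisors are distinct, and they are prime because $\mathcal O(1)$ generates the Picard group. As $c\le2$, the image has pure dimension $15-c$.

## 6. Type $B_n$ in characteristic 2

### 6.1. The groups $\mathrm{SO}_{2n+1}$, $n\ge1$

Here $\mathfrak g=\Lambda^2V\ltimes V$, where $V$ is the span of the short root vectors, and $(x+v)^{[2]}=x^2+x(v)$. The group $G$ acts on the elementary ideal $V$ through the special isogeny onto $\mathrm{Sp}(V)$.

Let $W_0$ be the span of the $e_{\epsilon_i}$. The $\alpha_n$-grading has pieces
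$$\mathfrak g_2=\Lambda^2W_0,\quad\mathfrak g_1=W_0,\quad\mathfrak g_0=\mathfrak{gl}(W_0),\quad\mathfrak g_{-1}=W_0^*,\quad\mathfrak g_{-2}=\Lambda^2W_0^*.$$
The subalgebra $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2$ is elementary of dimension $\binom{n+1}2$.

**Fixed points.** Let $\mathfrak a_R$ be elementary and $B$-stable. Its long roots are positive and form an abelian ideal of $D_n$. Its short roots are the first $j$ terms of $\epsilon_1,\dots,\epsilon_n,-\epsilon_n,\dots,-\epsilon_1$.

Suppose $j=2n-m$ with $0\le m\le n$. Commutativity confines the long roots to the $\epsilon_a+\epsilon_b$ with $a,b\le m$. So $|R|\le2n-m+\binom m2$. This bound is strictly convex in $m$. Its end values are attained only by $V$ and $\mathfrak n$.

Suppose $j<n$. For $n\ge4$ we get $|R|\le n-1+\binom n2<\dim\mathfrak n$. For $n\le2$ we get $|R|<2n$. For $n=3$ we get $|R|\le5$, since four long roots force $j\le1$.

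Therefore the fixed points of $\mathbb E(\mathfrak g)$ are $V$ for $n\le2$, both $V$ and $\mathfrak n$ for $n=3$, and $\mathfrak n$ for $n\ge4$.

**The space $Z(\mathfrak n)$ for $n\ge3$.** Let $\phi$ have degree $-d$. Below, $w\in W_0$, and $x\in\mathfrak g_2$ is viewed as an alternating matrix.

- $d=1$. Here $\phi(x)=0$, so $\phi(w)$ centralizes $\mathfrak g_2$ and is therefore a scalar matrix. Since $\phi(w)w=0$, we get $\phi=0$.
- $d=2$. Write $\phi(w)=yw$. Equation (2) gives $\phi(x)=xy$ and $x(y+y^{T})x=0$ for all $x$. So $y$ is symmetric, and this case contributes at most $\binom{n+1}2$.
- $d=3$. We have $[\phi w,x]\in[V,V]=0$ for all $x$, so $\phi(w)=0$. Also $x\,\phi(x)=0$. For even $n$ the generic $x$ is invertible, so $\phi=0$. For odd $n$ its kernel is spanned by a vector of coprime Pfaffians of degree $(n-1)/2$. So this case contributes at most 1 if $n=3$, and 0 otherwise.
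- $d=4$. Here $\phi(w)=0$, so $\phi(x)w=0$ for all $w$, and $\phi=0$.

**The case $n\ge4$.** The map $W\mapsto\Lambda^2W\oplus W$ embeds $\mathrm{LG}_n$ in $\mathbb E(\mathfrak g)$, with inverse $\mathcal E\mapsto\mathcal E\cap V$. It is onto by Lemma 2.

**The cases $n\le3$.** The point $V$ is fixed by $G$. By Haboush's theorem [H], some $G$-stable hypersurface in Plücker space misses it. This hypersurface meets every component of positive dimension. So each such component contains a fixed point other than $V$. For $n\le2$ it follows that $\mathbb E(\mathfrak g)=\{V\}$.

For $n=3$, let $C$ be the cone over $\mathrm{LG}_3$. It consists of the points $[t:\omega]\in\mathbb P(k\oplus\Lambda^3V)$ with $\omega\in\Lambda^3W$ for some Lagrangian $W$. Writing $\iota_v$ for contraction with $\langle v,\cdot\rangle$, put
$$\mathcal E_{t,\omega}=W+\{\iota_v\omega+tv:v\in V\}.$$
This space has dimension 6. It is elementary, since $\iota_v\omega\in\Lambda^2W$ has square zero and kills both $W$ and $v$.

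The map $[t:\omega]\mapsto\mathcal E_{t,\omega}$ is an embedding. Where $t\ne0$, the space $\mathcal E_{t,\omega}$ is the graph of $v\mapsto\iota_v\omega/t$, which recovers $\omega/t$ linearly. Where $\omega\neq0$, we recover $W=\mathcal E_{t,\omega}\cap V$. We then recover $t/\omega\in(\Lambda^3W)^*$ from the map $\Lambda^2W\to V/W$ whose graph is $\mathcal E_{t,\omega}/W$.

Now $C$ contains $V$ and $\mathfrak n$, and $\dim C=7\ge\dim Z(\mathfrak n)$. Every component of positive dimension passes through $\mathfrak n$, and an isolated point would be a fixed point. Hence $\mathbb E(\mathfrak g)=C$.

### 6.2. The groups $\mathrm{Spin}_{2n+1}$

Let $n\ge3$. The subalgebra $\mathfrak n$ is elementary in $\mathfrak g$. So $\mathbb E(\mathfrak g)$ injects into $\mathbb E(\mathfrak{so}_{2n+1})$, with closed $G$-stable image. The group $G$ is transitive on the Lagrangians of $V$. For $n\ge4$ this gives $\mathbb E(\mathfrak g)=G\cdot\mathfrak n$.

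For $n=3$ the image misses $V$, because $h_{\epsilon_i}\ne0$ in $\mathfrak g$. Any point of the image is conjugate to some $\mathcal E_{t,\omega}$ with $W=W_0$. If $t\ne0$, its $T$-orbit closure contains $V$. So $t=0$, and again $\mathbb E(\mathfrak g)=G\cdot\mathfrak n$.

In both cases Lemma 3 gives $\mathbb E(\mathfrak g)\cong\mathrm{OG}_n$.

For $\mathrm{Spin}_5=\mathrm{Sp}_4$, an elementary subalgebra acts nilpotently on $k^4$. By Engel's theorem it preserves a complete isotropic flag, so it is conjugate into $\mathfrak u$. On $\mathfrak u$ we have $x^{[2]}=x_{\alpha_1}x_{\alpha_2}e_{\alpha_1+\alpha_2}$. So the largest elementary subalgebras of $\mathfrak u$ are $\mathfrak n_1$ and $\mathfrak n_2$. Lemma 3 gives $\mathbb P^3\sqcup Q^3$.

## 7. The remaining cases of $G_2$ and $F_4$

### 7.1. Type $G_2$

For $p=2$, the Lie algebra of $G_2$ is isomorphic to $\mathfrak{psl}_4=\mathfrak{pgl}_4'$ [CE]. The isomorphism respects the $2$-maps because the centre is zero. Proposition 6 gives $r=4$ and $\mathbb E(\mathfrak g)\cong\mathbb P^5$.

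Now let $(G,p)$ be $(G_2,3)$ or $(F_4,2)$. Take $\mathfrak s$, $\mathfrak a$ and $P$ as in Proposition 6, with $H=G$. The roots of $\mathfrak a$ span the root lattice, and their sum is a positive multiple of the highest root $\theta$. A root vector $e_\gamma$ centralizing $\mathfrak a$ has $(\gamma,\alpha)\ge0$ for all roots $\alpha$ of $\mathfrak a$, so $(\gamma,\theta)>0$. Hence
$$C_{\mathfrak g}(\mathfrak a)\subset\operatorname{Lie}R_u(P). \tag{4}$$

For $(G_2,3)$, elementary subalgebras of $\mathfrak s$ and of $\mathfrak g/\mathfrak s$ have dimension at most 2. So $r\le4$. A 4-dimensional $\mathcal E$ can be conjugated so that $\mathcal E\cap\mathfrak s=\mathfrak a$, and then $\mathcal E\subset\mathfrak n_2$ by (4).

The algebra $\mathfrak n_2$ has dimension 5, a 3-dimensional centre, and zero $3$-map. So its 4-dimensional elementary subalgebras form a $\mathbb P^1$. The equivariant morphism $\mathcal E\mapsto\mathcal E\cap\mathfrak s$ therefore identifies $\mathbb E(\mathfrak g)$ with $G\times^{P_2}\mathbb P^1$.

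### 7.2. Type $F_4$, $p=2$

Use the coordinates and grading of §4.1. Then $\theta=\epsilon_1+\epsilon_2$ and $\mathfrak n_4=\mathfrak g_1\oplus\mathfrak g_2$.

Each of $\mathfrak n_1$ and $\mathfrak n_4$ has dimension 15 and exactly four noncommuting pairs of root vectors. In $\mathfrak n_1$ these are the pairs of long roots with sum $\theta$. In $\mathfrak n_4$ they are the pairs of short roots with sum $\epsilon_1$.

So in each case the $2$-map is a nondegenerate quadratic form in eight of the coordinates, times a fixed root vector. The largest elementary subalgebras of $\mathfrak n_i$ thus have dimension $7+4=11$, and they form $Q^6\sqcup Q^6$. We claim that $r=11$ and that
$$\big(G\times^{P_1}\mathbb E(11,\mathfrak n_1)\big)\ \sqcup\ \big(G\times^{P_4}\mathbb E(11,\mathfrak n_4)\big)\longrightarrow\mathbb E(\mathfrak g)$$
is bijective.

**Injectivity.** If $\mathcal E\subset\mathfrak n_1$, then $\mathcal E\cap\mathfrak s=\mathfrak a$, which has dimension 6 and stabilizer $P_1$. If $\mathcal E\subset\mathfrak n_4$, then $\dim(\mathcal E\cap\mathfrak s)=5$, and $\mathcal E+\mathfrak s=\mathfrak g_2+\mathfrak s$ has stabilizer $P_4$.

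**Surjectivity.** By Proposition 6, the largest elementary subalgebras of $\mathfrak s$ have dimension 6 and form one orbit. The same then holds for $\mathfrak g/\mathfrak s$. Let $\mathcal E$ be elementary with $\dim\mathcal E\ge11$.

If $\dim(\mathcal E\cap\mathfrak s)=6$, then $\mathcal E$ is conjugate into $\mathfrak n_1$ by (4).

Otherwise $\dim(\mathcal E\cap\mathfrak s)=5$ and $\dim\mathcal E=11$, and we may assume $\mathcal E+\mathfrak s=\mathfrak g_2+\mathfrak s$. Let $\mathcal F$ be the span of the lowest-degree terms of the elements of $\mathcal E$. It is a graded elementary subalgebra of dimension 11 contained in $\mathfrak g_2+\mathfrak s$. If $\mathcal F\subset\mathfrak n_4$, then $\mathcal E\subset\mathfrak n_4$ and we are done.

*Case 1: $\dim(\mathcal F\cap\mathfrak s)=5$.* Then $\mathcal F_2+ke_{\epsilon_1}=\mathfrak g_2$. Let $x\in\mathcal F_d$ with $d\le0$. Then $x\in\mathfrak s_d$, and $\operatorname{ad}x$ has rank at most 1 on $\mathfrak g_2$.

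For $d<0$, this rank condition defines a closed $T$-stable cone in $\mathfrak s_d$. The cone contains no root vector, since these have rank at least 4. By the fixed point theorem it is zero.

For $d=0$, we have $[x,\mathfrak g_2]\subset\mathfrak s_2=ke_{\epsilon_1}$. As $\operatorname{ad}x$ is nilpotent, it kills $e_{\epsilon_1}$, and hence all of $\mathfrak g_2$. The centralizer of $\mathfrak g_2$ in $\mathfrak s_0$ is $T$-stable and contains no root vector. So $x\in\mathfrak t$, and $x=0$.

Thus $\mathcal F\subset\mathfrak n_4$.

*Case 2: $\dim(\mathcal F\cap\mathfrak s)=6$.* We show that this is impossible. The point $\mathcal F\cap\mathfrak s$ of $G/P_1$ is fixed by the grading cocharacter. By the Bruhat decomposition, after conjugating by the Levi factor of $P_4$ it equals $w\mathfrak a$ for some $w$ in the Weyl group.

By (4), $\mathcal F\subset w\mathfrak n_1$, and so $e_{w\theta}\in\mathcal F$. Hence $w\theta$ is a long root of degree 2. These roots are conjugate under the Levi factor, so we may assume $w\theta=\theta$. Comparing dimensions gives $\mathcal F=\mathfrak n_1\cap(\mathfrak g_2+\mathfrak s)$.

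The roots of $\mathcal F$ are therefore $\epsilon_2$, the four roots $\sigma=\frac12(1,1,\pm1,\pm1)$, and all roots of degree 2 except $\rho=\epsilon_1-\epsilon_2$. So $\mathcal E$ is spanned by $\mathcal F_2$ and elements
$$x=e_{\epsilon_2}+x_1+ce_\rho,\qquad y_\sigma=e_\sigma+c_\sigma e_\rho,\qquad x_1\in\operatorname{span}\{e_{\sigma-\epsilon_2}\}.$$
The degree-one part of $x^{[2]}$ is $[e_{\epsilon_2},x_1]$, and its vanishing forces $x_1=0$. Then $x^{[2]}=ce_{\epsilon_1}$ and $[x,y_\sigma]=c_\sigma e_{\epsilon_1}$. So $c=c_\sigma=0$ and $\mathcal E=\mathcal F$. This contradicts $\dim(\mathcal E\cap\mathfrak s)=5$, and the claim is proved.

## 8. Conclusion of the proofs

The prime $p$ fails to be separably good exactly in these cases:

- $\mathrm{SL}_{n+1}/\mu_d$ with $p\mid d$;
- types $B$, $C$, $D$ with $p=2$;
- exceptional types with $p=2,3$, and $E_8$ with $p=5$.

Sections 3 and 4 prove (1) for $A_n$ $(n\ge4)$, $E_6$, $E_7$ and $E_8$ with any $p$, for $F_4$ with $p$ odd, and for $C_n$ $(n\ge3)$ with $p=2$. The other cases in this list are the rows of Theorem B, proved in §§5–7.

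In each row, the value of $r$, the dimension of the variety, or the number of components differs from that given by (1). Together with the theorem of Pevtsova and Stark for separably good $p$, this proves Theorem A. ∎

**Remark on $\mathfrak{sl}_3$.** The argument for $\mathrm{Sp}_4$ in §6.2 also gives $\mathbb E(\mathfrak{sl}_3)\cong\mathbb P^2\sqcup\mathbb P^2$ for $p=2$. For odd $p$ we have $\mathbb E(2,\mathfrak u)=\mathbb P^1$, and $G\times^B\mathbb P^1\to\mathbb E(\mathfrak{sl}_3)$ is surjective by Engel's theorem. It is generically injective, because a regular nilpotent matrix preserves a unique complete flag. So $\mathbb E(\mathfrak{sl}_3)$ is then irreducible of dimension 4. This corrects the $A_2$ entry in Table 4 of the arXiv version of [PS], which gives dimension 5.
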